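\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{On van Hove's orthogonality conjectures for interacting quantum fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Hove showed that a scalar field coupled to fixed point sources has orthogonal spaces of state vectors for different values of the parameters. He conjectured that orthogonality persists for interacting quantum fields. We prove this in a finite box, with a lattice as ultraviolet cut-off. In the Yukawa theory in $3+1$ dimensions, finite-energy states of two theories whose bare parameters differ by $\delta$ have scalar product at most of order $\exp(-c\,\delta^2V\Lambda^3)$, where $V$ is the volume and $\Lambda$ the cut-off. The form of the exponent is optimal. The couplings need not be small, the mass and potential counterterms are free within a stability condition, and no spectral gap is assumed. We also prove orthogonality for the superrenormalizable Yukawa theory in $2+1$ dimensions, and between Coulomb-gauge electrodynamics at any non-zero bare charge and the free theory.\\
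\textbf{Keywords:} Quantum Field Theory, van Hove phenomenon, Yukawa theory, Electrodynamics.
\end{abstract}

In 1952 van Hove \cite{vH52} solved the model of a scalar field coupled to fixed point sources in a box. He found that any change in the charges or positions of the sources produces a space of state vectors orthogonal to the original one. A detailed proof is given by Sbis\`a \cite{S20}. Van Hove expected the phenomenon to be general and made two conjectures, which are reported in section 5.1 of \cite{S20}:
\begin{itemize}
\item[(a)] when the sources are dynamical, the spaces belonging to different coupling constants, or to different numbers of sources, are still orthogonal, or at least different;
\item[(b)] in electrodynamics and in the Yukawa theory, the space of the interacting fields is orthogonal to that of the free fields.
\end{itemize}
Sbis\`a later showed that the orthogonality disappears when the fixed sources have a finite width \cite{S21}. This suggested that it might be an artifact of a singular model.

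Here the sources are replaced by a quantized Dirac field, so that recoil and pair creation are both present. We prove (a), in its stronger form, and (b). The sense in which the spaces are compared is defined in section \ref{sec:space}.

\section{Introduction}

The proof for fixed sources relies on the exact solution. The stationary states are products over the modes, and their scalar products can be computed factor by factor. For two interacting fields the stationary states are unknown. Haag's theorem \cite{Haag} does not help, since it needs infinite volume. Nor can one rely on a spectral gap, because in units of the cut-off the gap closes in any continuum limit.

We use only the ground state energy. First we show that it is a strongly concave function of the parameters, with a constant proportional to the number of degrees of freedom. Hence no state has low energy in two different theories at once. Then we turn this energy inequality into an exponential bound on scalar products. The observable which separates the two theories is essentially the difference of their Hamiltonians.

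Section \ref{sec:models} defines the models, and section \ref{sec:space} states the results and discusses their sharpness. Section \ref{sec:pert} deduces the conjectures and the consequence for the Fock space. Section \ref{sec:comments} compares with earlier work, and section \ref{sec:concl} concludes. The proofs are in the appendices.

\section{The models and their stationary states}
\label{sec:models}

We take a periodic box of side $L$ and volume $V=L^d$, with $d=2$ or $3$. The box carries a lattice with an even number $n\geq4$ of points per edge. The cut-off is $\Lambda=n/L$, and the number of sites is
\begin{equation}
N=n^d=V\Lambda^d .
\end{equation}
Hamiltonians and parameters are expressed in units of $\Lambda$. Wavevectors $k$ run over the Brillouin zone, and $\omega_k^2=\sum_j4\sin^2(k_j/2)$.

Let $\alpha_1,\dots,\alpha_4,\beta$ be anticommuting Hermitian $4\times4$ matrices with square one. The kinetic energy of the Dirac field $\psi$ is $T=\sum_{x,y}\psi_x^\dagger D_{xy}\psi_y$, where $D$ has the symbol
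\begin{equation}
D(k)=\sum_{j=1}^d\alpha_j\sin k_j+r\,\alpha_4\,w_k ,\qquad w_k=\sum_{j=1}^d(1-\cos k_j).
\end{equation}
The parameter $r\in[0,1]$ is arbitrary. For $r>0$ the last term is a chirally rotated Wilson term, which removes the fermion doublers. We write $D(k)^2=\lambda_k^2$ with $\lambda_k\geq0$. Then $\lambda_k^2\leq39$ and $\sum_k\lambda_k^2\geq N$.

\subsection{The meson theory}

The source of the meson field is $\rho_x=\psi_x^\dagger\beta\psi_x$. These operators commute and have eigenvalues $-2,-1,0,1,2$. With $[\phi_x,\pi_y]=i\delta_{xy}$, the Hamiltonian is
\begin{align}
H&=H_b+T+\sum_xU(\phi_x,\rho_x), &
H_b&=\frac12\sum_x\Big(\pi_x^2+\sum_j(\phi_{x+e_j}-\phi_x)^2\Big),\label{H}\\
U(\phi,\rho)&=v(\phi)+(M+g\phi)\rho, & v(\phi)&=v_1\phi+v_2\phi^2+v_3\phi^3+v_4\phi^4 .
\end{align}
The bare parameters $\Gamma=(g,M,v_1,\dots,v_4)$ include the counterterms and may depend on $\Lambda$.

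Fix $K\geq2$. We call $\Gamma$ \emph{admissible} if its entries are at most $K$ in modulus, if $\sgn(\phi)v'(\phi)\geq-K$, and if $v(\phi)\geq a\phi^2-b$ for some $a>0$ and $b$. No uniformity in $a,b$ is required, so the free theory with fixed positive physical masses is admissible for large $\Lambda$. An admissible $\Gamma$ is called
\begin{align}
&\text{\emph{confining} if}&\sgn(\phi)v'(\phi)&\geq|\phi|/K-K,\\
&\text{\emph{quartically confining} if}&\sgn(\phi)v'(\phi)&\geq|\phi|^3/K-K .
\end{align}
Every bounded set of parameters with $v_4$ bounded below by a positive number satisfies both conditions for some $K$. The first also holds when $v_3=v_4=0$ and the bare meson mass is of the order of the cut-off.

For admissible $\Gamma$, standard Schr\"odinger operator theory applies \cite{RS,Agmon}. The Schwartz functions are a core for $H$, the spectrum is discrete, and the stationary states are Schwartz functions.

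\subsection{Electrodynamics}

Here $d=3$. Let $(\nabla f)_b=f_{x+e_j}-f_x$ be the gradient on the link $b=(x,j)$. The vector potential $A$ belongs to the space of link fields with $\nabla^*A=0$ and without constant modes. Let $P_\perp$ be the orthogonal projection on this space, and $\Pi=-iP_\perp\partial/\partial A$. The operator $H_\gamma=\frac12|\Pi|^2+\frac12|\mathrm{curl}\,A|^2$ describes two oscillators of frequency $\omega_k$ for each $k\neq0$.

Put $t_b=\psi_x^\dagger D_{x,x+e_j}\psi_{x+e_j}$, $q_x=\psi_x^\dagger\psi_x-2$ and $\Xi=\nabla(\nabla^*\nabla)^{-1}q$, with the zero mode omitted. The Coulomb-gauge Hamiltonian is
\begin{equation}\label{QED}
H=H_\gamma+T+\sum_b\big[(e^{ieA_b}-1)t_b+\text{h.c.}\big]+\sum_x\psi_x^\dagger\mathsf M\psi_x+\frac{e^2}{2}\sum_b\Xi_b^2 .
\end{equation}
The bare mass $\mathsf M$ may be any Hermitian $4\times4$ matrix. The last term is the Coulomb energy.

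\section{Spaces of the state vectors for two interacting fields}
\label{sec:space}

\subsection{Definition of the spaces}

Let $E$ be the lowest eigenvalue of $H$, and put $h=H-E$. Let $P(\cE)$ be the projection on the span of the stationary states whose physical excitation energy $\Lambda h$ is at most $\cE$. Bars denote the same objects for a second theory with the same cut-off.

Van Hove's space is generated by the stationary states of finite energy, and his infinite products are limits of cut-off scalar products. Accordingly, we say that two theories have \emph{orthogonal spaces of state vectors} if
\begin{equation}\label{def}
\lim_{\Lambda\to\infty}\|P(\cE)\bar P(\cE)\|=0\qquad\text{for every }\cE<\infty ,
\end{equation}
with $L$ fixed. This definition does not presuppose a continuum limit.

It can also be read as orthogonality inside one non-separable space. Take the bounded sequences of cut-off vectors, with the scalar product given by the limit along a free ultrafilter. The sequences lying in the range of $P(\cE)$ for some finite $\cE$ generate a closed subspace $\mathscr S_\Gamma$, and (\ref{def}) gives $\mathscr S_\Gamma\perp\mathscr S_{\bar\Gamma}$.

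We shall estimate the quantity $\cO=\|e^{-h}e^{-\bar h}\|$. It controls all energies at once, since
\begin{equation}\label{PP}
\|P(\cE)\bar P(\cE)\|\leq e^{2\cE/\Lambda}\,\cO .
\end{equation}

\subsection{Dependence of the spaces on the parameters}

The following three results are proved in appendix \ref{app:proofs}.
\begin{enumerate}
\item \emph{There is a numerical constant $p$ with the following property. Let $\Gamma$ be confining, let $\bar\Gamma$ be admissible, and let $\delta$ be the largest modulus of an entry of $\Gamma-\bar\Gamma$. Then, for every $n$,}
\begin{equation}\label{R1}
\cO\leq\exp\big(-K^{-p}\,\delta^2N\big).
\end{equation}

\item \emph{Let $\Gamma$ be quartically confining, let $\bar\Gamma$ be admissible, and let $|g-\bar g|\geq1/K$. There are $c,\ve_0>0$, depending only on $K$, such that for $n^{-2}\leq\ve\leq\ve_0$ the meson theories with parameters $(\sqrt\ve g,\sqrt\ve M,\ve v)$ and $(\sqrt\ve\bar g,\sqrt\ve\bar M,\ve\bar v)$ satisfy}
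\begin{equation}\label{R2}
\cO\leq\exp(-c\,\ve N).
\end{equation}

\item \emph{Let $H$ be given by (\ref{QED}) with $1/K\leq|e|\leq K$ and $\|\mathsf M\|\leq K$. Let $\bar H$ be the free Hamiltonian, with charge zero and mass matrix $\bar M\beta$, $0<\bar M\leq K$. There are $c>0$ and $n_0$, depending only on $K$, such that for $n\geq n_0$}
\begin{equation}\label{R3}
\cO\leq\exp(-cN).
\end{equation}
\end{enumerate}

\subsection{Sharpness}

The product $\delta^2N$ in (\ref{R1}) cannot be improved. For $g=\bar g=0$, $M=\bar M>0$, $v=\phi^2/2$ and $\bar v=v+\delta\phi$, the two vacua differ by a displacement, and their scalar product is $e^{-\delta^2N/4}$.

The bound is also sharp for variations of $g$ in the interacting theory. Fix $M$ and a confining $v$, and compare the couplings $g\pm\delta/2$, where $|g|\leq K/2$ and $\delta\leq K$. The lowest eigenvalue of $h+\bar h$ is
\begin{equation}
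\Delta(g)=2E(g)-E(g+\delta/2)-E(g-\delta/2).
\end{equation}
The function $E(g)$ is concave, and the moment bound (\ref{mom}) below gives $|E'|\leq CN$, with $C$ depending only on $K$. The integral of $\Delta(g)$ is at most $\delta^2/4$ times the total variation of $E'$. Therefore $\Delta(g)\leq C\delta^2N/\eta$ outside a set of couplings of measure at most $\eta$. This set may depend on $n$ and $\delta$. Moreover
\begin{equation}\label{lower}
\cO\geq e^{-\Delta},\qquad \|P(\cE)\bar P(\cE)\|\geq1-\Lambda\Delta/\cE .
\end{equation}
The first inequality is Segal's lemma $\|e^{-(h+\bar h)}\|\leq\|e^{-h}e^{-\bar h}\|$ \cite[Theorem X.57]{RS}. For the second, evaluate $P+\bar P$ on a ground state of $h+\bar h$, and use Markov's inequality and $\|P+\bar P\|\leq1+\|P\bar P\|$.

Thus, for most couplings, $-\log\cO$ is bounded above and below by multiples of $\delta^2N$. In $d=3$, orthogonality extends to excitation energies which are a small multiple of $\delta^2V\Lambda^4$, and for those couplings it fails at a large multiple.

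\section{The conjectures and the perturbative approach}
\label{sec:pert}

\subsection{Three space dimensions}

In $d=3$ the couplings $g$ and $e$ are dimensionless. By (\ref{PP}) and the first result, two confining meson theories with $g\neq\bar g$ satisfy
\begin{equation}
\|P(\cE)\bar P(\cE)\|\leq\exp\big(2\cE/\Lambda-K^{-p}(g-\bar g)^2V\Lambda^3\big)\longrightarrow0 .
\end{equation}
The remaining parameters may be chosen independently in the two theories and at each cut-off, so no tuning of them within this class restores the overlap. The conclusion survives if $K$ grows like a power of $\log\Lambda$ and $|g-\bar g|\geq\Lambda^{-\gamma}$ with $\gamma<3/2$. Logarithmically running parameters are therefore covered.

The nucleon number is the same conserved operator in all these theories, so sectors with different nucleon numbers are orthogonal as well. This proves (a). Taking the free theory as $\bar\Gamma$ proves (b) for mesons, and the third result proves (b) for electrodynamics. For fixed sources the overlap decays only like a power of $\Lambda$, so the effect is much stronger for interacting fields.

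\subsection{Two space dimensions}

In $d=2$ the theory is superrenormalizable. The bare parameters in physical units are related to ours by
\begin{equation}
g=g^{\rm ph}\Lambda^{-1/2},\qquad M=M^{\rm ph}\Lambda^{-1},\qquad v_j=v_j^{\rm ph}\Lambda^{j/2-3}.
\end{equation}
Keep $g^{\rm ph}$ and $v_4^{\rm ph}>0$ fixed. Allow $M^{\rm ph},v_3^{\rm ph}=O(\Lambda^{1/2})$, $v_2^{\rm ph}=O(\Lambda)$ and $v_1^{\rm ph}=O(\Lambda^{3/2})$, which leaves room for the divergent counterterms given by power counting. The second result applies with $\ve=1/\Lambda$, in a fixed unit of mass. It gives $\cO\leq e^{-cV\Lambda}$ for two such theories with different $g^{\rm ph}$, and for one with $g^{\rm ph}\neq0$ compared with the free theory. So the phenomenon also occurs when the interaction tends to zero at the scale of the cut-off.

In one space dimension, by contrast, the renormalized Yukawa Hamiltonian with a spatial cut-off exists in Fock space \cite{GJ}.

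\subsection{The Fock space}

Identify the creation operators of the free lattice theory with the continuum ones of the same momentum. All the cut-off Hilbert spaces then become subspaces of one Fock space.

An occupation-number basis vector $\Psi$ has free energy bounded uniformly in $\Lambda$. Hence $P(\cE)\Psi\to0$ in each of the interacting theories above, and by density $P(\cE)\to0$ strongly. Since $(1+\Lambda h)^{-1}\leq P(\cE)+1/\cE$, we obtain
\begin{equation}
(1+\Lambda h)^{-1}\longrightarrow0\qquad\text{strongly on Fock space.}
\end{equation}
Every sequence of interacting states of bounded energy therefore tends weakly to zero. This is the failure of the perturbative hypothesis which van Hove anticipated.

\section{Comments}
\label{sec:comments}

\subsection{Earlier results}

For interacting fields, van Hove \cite{vH51} showed that the formal Hamiltonian does not map Fock vectors to Fock vectors. This does not imply orthogonality. Models with fixed sources are completely understood \cite{Der,S21,FH}. Changes of representation were constructed by dressing transformations for $\phi^4$ in $2+1$ dimensions \cite{Glimm,Eck}, by Gross for one relativistic particle without pair creation \cite{Gross}, and recently for spin-boson and Nelson models \cite{FHV}. We know of no earlier non-perturbative proof of (a) or (b) for the theories considered here.

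In many-body physics the vanishing of overlaps is associated with Anderson \cite{And}. The law $e^{-c\delta^2N}$ is known there as a generalized orthogonality catastrophe, and has been derived from exact solutions and scaling arguments \cite{RD,LGC}. It also appears in Hamiltonian truncation \cite{ERV}. The form of (\ref{R1}) is thus expected. Our contribution is its proof for interacting unbounded fields, uniformly through phase transitions and for whole spectral subspaces.

\subsection{The method}

The exponential weights go back to Agmon \cite{Agmon} and, for semigroups, to Davies \cite{Dav}. Related imaginary-time conjugations are used for spin systems in \cite{AKL,Kuw}. The concavity estimate is a zero-temperature Bogoliubov inequality (see \cite{PS}). For spin systems at positive temperature, strong convexity of the logarithm of the partition function was studied in \cite{AAKS}. Non-perturbative bounds on the ground state energy of lattice electrodynamics are the subject of \cite{ZV}, and we claim no novelty for the variational estimate (\ref{trial}).

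\subsection{Limits of the results}

We use a lattice cut-off, and the two theories share the same canonically normalized fields and kinetic terms. We do not construct a continuum limit. Accordingly, (\ref{def}) concerns van Hove's scalar products, and does not assert the disjointness of limiting representations of the commutation relations. In electrodynamics we compare only with the free theory, as (b) does. Finally, for fixed sources a finite-energy state is orthogonal to every stationary state of the other theory \cite{S20}. Our bounds reach states of divergent energy only up to the threshold found above.

\section{Conclusions}
\label{sec:concl}

Van Hove's orthogonality does not depend on the sources being fixed, or on the model being solvable. It holds in finite volume between Yukawa theories with different couplings, in two and three space dimensions, and between electrodynamics and the free theory. In the meson theory in $3+1$ dimensions the rate is governed by $\delta^2V\Lambda^3$. The comparison of two non-zero charges in electrodynamics remains open.

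\appendix

\section{Three general estimates}

We write $\partial$ for $\partial/\partial\phi$, and $z=(1+\phi^2)^{1/2}$. For a general function $U(\phi,\rho)$, let $H[U]$ be the operator (\ref{H}) and $E[U]$ the bottom of its spectrum. Let $\cU$ be its total potential, so that $H[U]=\frac12\sum\pi_x^2+\cU+T$.

Every $U$ used below is smooth in $\phi$, has a polynomially bounded derivative and grows at least quadratically. Its ground space is therefore finite dimensional, and its ground states decay faster than any power \cite{Agmon}. We denote by $\av{\,\cdot\,}$ the normalized trace over the ground space. This state is translation invariant.

\subsection{Exponential weights}
\label{app:weights}

Let $h\geq0$ be self-adjoint, with form $\fq$. Let $X$ be self-adjoint and bounded above, and let $e^{tX}$ preserve the form domain for $t>0$. Suppose that, for $0<t\leq\tau$ and $u$ in that domain,
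\begin{equation}\label{hyp}
\nu\,\re\fq(e^{2tX}u,u)-\av{u,Xe^{2tX}u}\geq\gamma\,\|e^{tX}u\|^2 .
\end{equation}
Put $u_t=e^{-\nu th}u$. The derivative of $\|e^{tX}u_t\|^2$ is $-2$ times the left side of (\ref{hyp}) at $u_t$. Hence
\begin{equation}\label{weight}
\|e^{\tau X}e^{-\nu\tau h}\|\leq e^{-\gamma\tau}.
\end{equation}
Suppose that (\ref{weight}) holds for both pairs $(h,X)$ and $(\bar h,-X)$, and that $\nu\tau\leq1$. Inserting $e^{\tau X}e^{-\tau X}$ between the semigroups gives
\begin{equation}\label{comb}
\cO\leq\|e^{-\nu\tau h}e^{-\nu\tau\bar h}\|\leq e^{-2\gamma\tau}.
\end{equation}

For the meson theory we take as $X$ the difference $h-\bar h$, modified at large fields. Let $w=U-\bar U$ and $R\geq1$. Let $\theta:\mathbb R\to[0,1]$ be smooth, equal to $0$ for $|\phi|\leq R$ and to $1$ for $|\phi|\geq2R$. Define
\begin{equation}\label{xi}
\xi(\phi,\rho)=w(0,\rho)+\int_0^\phi\Big[(1-\theta(u))\,\partial w(u,\rho)+\theta(u)\frac uK\Big]du=\xi_0(\phi)+\mu(\phi)\rho ,
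\end{equation}
and $X=\sum_x\xi(\phi_x,\rho_x)-(E-\bar E)$. Suppose that a smooth function $0\leq y\leq z^2$ and a constant $C_1\geq1$ satisfy
\begin{equation}\label{y}
|\partial\xi|^2+\mu^2\leq C_1y,\qquad|\mu|\leq C_1 .
\end{equation}
For $0<\eta\leq1$ put $U_+=U-\frac12\xi-\frac12\eta y$ and $U_-=\bar U+\frac12\xi-\frac12\eta y$. We claim that, with a numerical $c_0>0$,
\begin{equation}\label{crit}
2E[U_\pm]-E-\bar E\geq\gamma\ \text{ for both signs}\quad\Longrightarrow\quad\cO\leq\exp\big(-2c_0\gamma\sqrt\eta/C_1\big).
\end{equation}

To prove it, take $\nu=2$ and $\tau=c_0\sqrt\eta/C_1$. Use the occupation basis in which $\beta$ is diagonal. Let $Y$ be either $-tX$ or $t\min(X,m)$, where $m$ is a number. The operator $X$ is bounded below and grows quadratically, so in both cases $e^Y$ is bounded and Lipschitz. With $\chi=e^Yu$,
\begin{equation}\label{IMS}
\re\fq(e^{2Y}u,u)=\fq(\chi,\chi)-\tfrac12\av{\chi,|\nabla_\phi Y|^2\chi}+\re\av{\chi,(e^YTe^{-Y}-T)\chi},
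\end{equation}
and likewise for $\bar\fq$.

In the last term, each matrix element of a monomial of $T$ connecting the sites $x,x'$ is multiplied by $\cosh\zeta-1$, where $\zeta$ is the change of $Y$. We have $|\zeta|\leq t(|\mu(\phi_x)|+|\mu(\phi_{x'})|)\leq2$, so $\cosh\zeta-1\leq\zeta^2$. A monomial has at most one non-zero entry in each row and column. Hence, if $c_0$ is small, (\ref{y}) bounds the last two terms of (\ref{IMS}) in modulus by $\frac12\eta\av{\chi,\sum_xy(\phi_x)\chi}$. Now
\[
2h-X-\eta\sum_xy=2H[U_+]-E-\bar E,\qquad 2\bar h+X-\eta\sum_xy=2H[U_-]-E-\bar E .
\]
So (\ref{hyp}) holds for $(\bar h,-X)$ and for $(h,\min(X,m))$. Monotone convergence as $m\to\infty$ gives (\ref{weight}) for $(h,X)$, and (\ref{crit}) follows from (\ref{comb}).

We record for later use that
\begin{align}
2\,\partial U_\pm&=(1\pm\theta)\,\partial U+(1\mp\theta)\,\partial\bar U\mp\theta\phi/K-\eta y',\label{force}\\
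2E[U_\pm]&\geq2E\big[\tfrac12(U+\bar U)\big]-N\av{|\xi-w|+\eta y}_\pm .\label{var}
\end{align}
The second line is the variational principle, with the ground states of $H[U_\pm]$ as trial states.

\subsection{Moments in the ground state}

Suppose that $\sgn(\phi)\partial U\geq|\phi|/K_1-K_2$ everywhere and $|\partial U|\leq K_2$ for $|\phi|\leq1$, where $K_1,K_2\geq1$. Then, with numerical constants $C_j$,
\begin{equation}\label{mom}
\av{|\phi_x|^j}\leq(C_jK_1K_2)^j .
\end{equation}
Indeed, the shift $\phi_x\to\phi_x-1$ is unitary and affects only $\cU$. The shifted Hamiltonian is at least $E$, so
\begin{equation}\label{shift}
H-E\geq U(\phi_x,\rho_x)-U(\phi_x-1,\rho_x)+\sum_{x'\sim x}(\phi_x-\phi_{x'})-d ,
\end{equation}
where the sum is over nearest neighbours. Let $\phi_+=\max(\phi_x,0)$ and $f=\phi_+^k$ with $k\geq2$. Multiply (\ref{shift}) by $f$ on both sides, and use $\av{f(H-E)f}=\frac12\av{f'^2}$. By translation invariance, the sum over neighbours contributes
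\[
\frac1N\sum_{\text{bonds}}\big\langle(f^2(\phi_x)-f^2(\phi_{x'}))(\phi_x-\phi_{x'})\big\rangle\geq0 .
\]
It follows that
\[
\av{\phi_+^{2k+1}}\leq K_1\Big[(K_2+1+d)\av{\phi_+^{2k}}+\tfrac12k^2\av{\phi_+^{2k-2}}\Big].
\]
H\"older's inequality, and the same argument for $-\phi$, give (\ref{mom}). The proof also applies without fermions, when all $\rho_x$ equal one number.

\subsection{Concavity of the ground state energy}

Let $H,\bar H$ be admissible meson Hamiltonians. Put $W=H-\bar H$ and $H_s=H-sW$, and let $E(s)$ be the ground state energy of $H_s$. It is concave on $[0,1]$. Suppose that for each $s\in[\frac14,\frac34]$ there is a symmetric operator $G$, polynomial in the fields and momenta, with
\begin{equation}\label{Ghyp}
|\av{[W,G]}_s|\geq aN,\qquad\av{[G,[H_s,G]]}_s\leq bN .
\end{equation}
Then
\begin{equation}\label{conc}
2E(\tfrac12)-E-\bar E\geq\frac{a^2N}{16\,b}.
\end{equation}
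To see this, apply $1+i\kappa uG$ to the ground states of $H_s$ and use the result as a trial state for $H_{s+u}$. At fixed $N$,
\[
E(s+u)\leq E(s)-u\av W_s+u^2\Big(-\kappa\av{i[W,G]}_s+\tfrac12\kappa^2\av{[G,[H_s,G]]}_s\Big)+O(u^3).
\]
Choose $\kappa=\pm a/b$ with the favourable sign, and add the inequalities for $u$ and $-u$. The upper symmetric second derivative of $E(s)$ is then at most $-a^2N/b$ at every point of $[\frac14,\frac34]$. By Schwarz's criterion, the continuous function $E(s)+a^2Ns^2/2b$ is concave there. Since $E(0)+E(1)\leq E(\frac14)+E(\frac34)$, we obtain (\ref{conc}).

\section{Proof of the three orthogonality results}
\label{app:proofs}

\subsection{First result}

In this subsection $C$ and $1/c$ denote positive quantities bounded by fixed powers of $K$. We assume $\delta>0$, and write $\delta g,\delta M,\delta v_j$ for the entries of $\Gamma-\bar\Gamma$.

In the first three steps $s\in[\frac14,\frac34]$ is fixed, $g$ and $M$ are the parameters of $H_s$, and expectations refer to $H_s$. The bound (\ref{mom}) applies with $K_1,K_2\leq C$. For a polynomial $u(\phi_x)$, the relation $\av{[H_s,u\pi_x+\pi_xu]}=0$ reads
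\[
\av{\pi_xu'\pi_x}=\av{u\,\partial\cU/\partial\phi_x}+\tfrac14\av{u'''}.
\]
Taking $u=\phi_x^{2k+1}$, we find for each fixed $k\geq0$
\begin{equation}\label{mom2}
\av{\phi_x^{2k}}+\av{\pi_x\phi_x^{2k}\pi_x}\leq C .
\end{equation}

\subsubsection{The fermions have negative kinetic energy}

We show that
\begin{equation}\label{kin}
\av T\leq-cN .
\end{equation}
Let $E^\circ$ be the ground state energy of $H_s-T$. Then $\av T\leq E(s)-E^\circ$. The operator $H_s-T$ commutes with every $\rho_x$. Hence $E^\circ=\min_\rho\mathsf e(\rho)$, where $\mathsf e(\rho)$ is the ground state energy of the bosonic Hamiltonian $H(\rho)$ with numerical sources $\rho_x\in\{-2,\dots,2\}$.

The minimum is attained at a constant configuration. To prove this, assume $g\leq0$, changing $\phi$ into $-\phi$ if necessary. Let $f$ be a product of Gaussians. Each Trotter approximant of $\av{f,e^{-tH(\rho)}f}$ is an integral of a function $Z=e^{-I}$, and all mixed second derivatives of $I$ in the fields and sources are non-positive. Thus $Z(a\vee b)Z(a\wedge b)\geq Z(a)Z(b)$, where $\vee$ and $\wedge$ are the componentwise maximum and minimum. This inequality is preserved when some variables are integrated out \cite[Proposition 3.2]{KR}. The ground state of $H(\rho)$ is positive, so the Trotter limit followed by $t\to\infty$ gives
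\[
\mathsf e(\rho\vee\rho')+\mathsf e(\rho\wedge\rho')\leq\mathsf e(\rho)+\mathsf e(\rho').
\]
The maximum of two minimizers is therefore a minimizer. The maximum of all translates of a minimizer is constant.

Let $\Phi$ be the bosonic ground state for this constant configuration. It is unique, hence translation invariant. The number $m=M+g\av{\Phi,\phi_x\Phi}$ satisfies $|m|\leq C$ by (\ref{mom}). Let $E_\Phi$ be the expectation in $\Phi$ of the purely bosonic terms of $H_s$. Then $E^\circ\geq E_\Phi-2N|m|$. The product of $\Phi$ with the Dirac sea of $D+m\beta$ has energy $E_\Phi-2\sum_k(\lambda_k^2+m^2)^{1/2}$. Hence
\[
E(s)-E^\circ\leq-2\sum_k\Big(\sqrt{\lambda_k^2+m^2}-|m|\Big)\leq-\frac{N}{\sqrt{39+m^2}},
\]
which proves (\ref{kin}).

\subsubsection{The source fluctuates}

Let $Q_x$ project on the most probable value of $\rho_x$. Every monomial in $\psi_x^\dagger D_{xy}\psi_y$ changes $\rho_x$. For $y=x$ this is because $D$ anticommutes with $\beta$. Thus $Q_x\psi_x^\dagger D_{xy}\psi_yQ_x=0$, and $|\av T|\leq CN\av{1-Q_x}^{1/2}$. By (\ref{kin}),
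\begin{equation}\label{two}
\text{two distinct values of $\rho_x$ each have probability at least $c$.}
\end{equation}

Let $F=\partial w=\delta v'(\phi)+\delta g\,\rho$, and let $\delta'$ be the largest of $|\delta g|,|\delta v_1|,\dots,|\delta v_4|$. We deduce that
\begin{equation}\label{F}
\av{F(\phi_x,\rho_x)^2}\geq c\,\delta'^2 .
\end{equation}
Assume $\delta'>0$. For one of the two values in (\ref{two}), say $\sigma$, the polynomial $F(\cdot,\sigma)$ has a coefficient of modulus at least $\delta'/5$. Let $p_\sigma\geq c$ be the probability of $\sigma$. By (\ref{mom2}) there is an interval $I\supset[-1,1]$, of length at most $C$, outside which $\phi_x$ lies with probability at most $p_\sigma/4$. On it, $\sup_I|F(\cdot,\sigma)|\geq c\delta'$.

The Remez inequality \cite{BE} states that $\sup_I|F|\leq(4|I|/|J|)^3\sup_J|F|$ for polynomials of degree at most three and measurable $J\subset I$. So the subset of $I$ on which $|F(\cdot,\sigma)|\leq\kappa\delta'$ has length at most $C\kappa^{1/3}$. By the one-dimensional Sobolev inequality, the law of $\phi_x$ has density at most $\av{\pi_x^2}^{1/2}\leq C$. For a suitable $\kappa\geq c$ this subset thus has probability at most $p_\sigma/4$. It follows that $\av{F^2}\geq p_\sigma\kappa^2\delta'^2/2$, which is (\ref{F}).

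\subsubsection{Strong concavity}

We verify (\ref{Ghyp}) with $a=c\delta$ and $b=C$. Put $S=\sum_x\rho_x$ and $G_1=i[S,T]$. Since $[S,[S,T]]=4T$, the bounds (\ref{mom2}) and (\ref{kin}) give
\[
|\av{[W,G_1]}|\geq\big(c|\delta M|-C|\delta g|\big)N .
\]
The operator $[G_1,[H_s,G_1]]$ is a sum of $O(N)$ fermionic monomials with coefficients affine in the fields, so its expectation is at most $CN$. This settles the case $\delta'\leq c_2\delta$, for a suitable $c\leq c_2<1$, since then $\delta=|\delta M|$.

If $\delta'>c_2\delta$, write $F/\delta=u(\phi)+\kappa\rho$ and take
\[
G_2=\sum_x\Big[\tfrac12\big(u(\phi_x)\pi_x+\pi_xu(\phi_x)\big)+\kappa\rho_x\pi_x\Big].
\]
Then $|\av{[W,G_2]}|=N\av{F^2}/\delta\geq c\delta N$ by (\ref{F}).

The double commutator has $O(N)$ terms. Those from $\cU$ are polynomials in $\phi$ and $\rho$. Those from $\pi_x^2$ have the form $\pi_xf_1\pi_x+f_2$, with $f_1,f_2$ polynomials in $\phi_x,\rho_x$. If a monomial $\mathsf t$ of $T$ changes $\rho_x,\rho_{x'}$ by $l,l'$, then $[G_2,\mathsf t]=\kappa(l\pi_x+l'\pi_{x'})\mathsf t$. Its double commutator is therefore $\mathsf t$ times a combination of $(l\pi_x+l'\pi_{x'})^2$ and of $u'\pi+\pi u'$ at the two sites. All these expectations are bounded by (\ref{mom2}) and the Cauchy--Schwarz inequality. By (\ref{conc}),
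\begin{equation}\label{gap1}
2E(\tfrac12)-E-\bar E\geq c_3\,\delta^2N,\qquad c_3\geq c .
\end{equation}

\subsubsection{Large fields}

In (\ref{xi}) and (\ref{y}) take
\[
R=\ell\,\delta^{-1/2},\qquad y=\frac{\delta^2z^6}{1+\delta^2z^4},
\]
where $\ell^2\geq2K$ will be chosen shortly. For $|\phi|\leq2R$ we have $y\geq\delta^2z^6/26\ell^4$, and for $|\phi|\geq R$ we have $y\geq z^2/2$. Also $|\partial w|\leq C\delta z^3$ and $|\mu|\leq\delta(1+\min(|\phi|,2R))$. Hence (\ref{y}) holds with $C_1=C\ell^4$.

Since $|y'|\leq6z$, equation (\ref{force}) gives for $\eta\leq1/12K$
\[
\sgn(\phi)\,\partial U_\pm\geq\frac{|\phi|}{4K}-4K .
\]
Moreover $|\partial U_\pm|\leq C$ on $[-1,1]$. So (\ref{mom}) holds for $H[U_\pm]$, with constants independent of $\ell$, $\eta$ and $\delta$. Finally,
\[
|\xi-w|\leq C\phi^4\,\mathbf 1_{|\phi|\geq R}\leq C\ell^{-4}\delta^2\phi^8,\qquad y\leq\delta^2z^6 .
\]
By (\ref{var}) and (\ref{gap1}),
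\[
2E[U_\pm]-E-\bar E\geq\big(c_3-C\ell^{-4}-C\eta\big)\delta^2N .
\]
Choose $\ell$ and $1/\eta$ to be large fixed powers of $K$. Then (\ref{crit}) applies with $\gamma=c_3\delta^2N/2$, and gives (\ref{R1}).

\subsection{Second result}

From now on constants depend on $K$ in an unspecified way. Here $U=\ve v+\sqrt\ve(M+g\phi)\rho$, and similarly for $\bar U$. The confinement degenerates as $\ve\to0$, so we obtain the low moments from an energy estimate.

\subsubsection{An energy estimate}

Let $E_b$ and $E_T=-2\sum_k\lambda_k\leq-cN$ be the bottoms of the spectra of $H_b$ and $T$. For real numbers $m_x$, the lowest eigenvalue of $T+\sum_xm_x\rho_x$ is $-\frac12\Tr|D+\beta m|$.

For Hermitian $B$ and positive $Q$ one has $\Tr|B|\leq\frac12\Tr(B^2Q^{-1})+\frac12\Tr Q$. Apply this with $B=D+\beta m$ and $Q=|D|+1/n$. The terms linear in $m$ vanish, because $\alpha_j\beta$ is traceless. For $d\geq2$ we have $N^{-1}\sum_k(\lambda_k+1/n)^{-1}\leq C$. Therefore
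\begin{equation}\label{fermi}
T+\sum_xm_x\rho_x\geq E_T-C\sum_x(m_x^2+n^{-2}).
\end{equation}

Consider now an on-site function $\tilde U=u(\phi)+m(\phi)\rho$ with $u\leq C\ve z^4$ and $|m|\leq C\sqrt\ve z$. As a trial state take the Gaussian vacuum of mass $1/n$ times the Dirac sea of $D$, with the zero modes empty. In this state $\rho_x$ has mean zero, $\phi_x$ has bounded variance since $d\geq2$, and $H_b$ has expectation at most $E_b+CN/n^2$. As $n^{-2}\leq\ve$, comparison with (\ref{fermi}) gives
\begin{equation}\label{apriori}
E[\tilde U]\leq E_b+E_T+C\ve N,\qquad\av{u}\leq C\ve\av{z^2}.
\end{equation}

\subsubsection{Strong concavity}

For $H_s$ with $s\in[\frac14,\frac34]$ we have $u\geq\ve(c\phi^4-C)$. The second inequality in (\ref{apriori}) gives $\av{\phi_x^4}\leq C$. The first then gives $\av{\pi_x^2}\leq C$ and $\av T\leq E_T+C\sqrt\ve N\leq-cN$ for small $\ve$. So (\ref{two}) holds, and $\av{\rho_x^2}\geq c$.

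Take $G=\sum_x\rho_x\pi_x$. For small $\ve$,
\[
|\av{[W,G]}|=N\big|\sqrt\ve\,(g-\bar g)\av{\rho_x^2}+\ve\av{\rho_x(v'-\bar v')}\big|\geq c\sqrt\ve N .
\]
The double commutator, computed as for $G_2$, has expectation at most $CN\av{1+\phi_x^2+\pi_x^2}$. By (\ref{conc}),
\begin{equation}\label{gap2}
2E(\tfrac12)-E-\bar E\geq c_4\,\ve N .
\end{equation}

\subsubsection{Large fields}

Take $R=\ve^{-1/2}$ and $y=\ve z^4/(1+\ve z^2)$, which is comparable to $\min(\ve z^4,z^2)$. We have $|\partial w|\leq C(\ve z^3+\sqrt\ve)$ and $|\mu|\leq C\sqrt\ve\min(z,R)$. So (\ref{y}) holds with $C_1=C$.

Put $\mathsf b=\min(\ve|\phi|^3,|\phi|)$. Then $|y'|\leq12(\mathsf b+\ve)$, and $\ve|\phi|^3\geq|\phi|$ wherever $\theta\neq0$. For $\eta\leq1/24K$, equation (\ref{force}) gives
\begin{equation}\label{force2}
\sgn(\phi)\,\partial U_\pm(\phi,0)\geq\frac{\mathsf b}{4K}-C\ve .
\end{equation}
Integrating, $U_\pm(\phi,0)\geq cy-C\ve z$. The functions $U_\pm$ satisfy the hypotheses of (\ref{apriori}), so $\av y_\pm\leq C\ve\av{z^2}_\pm$. For small $\ve$ one has $C\ve z^2\leq y/2+C'\ve$, as is seen by treating $\ve z^2\leq1$ and $\ve z^2\geq1$ separately. Hence $\av y_\pm\leq C\ve$, uniformly in $\eta$.

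Next, $\mathsf b\geq\ve^{1/3}|\phi|-1$, and the part of $\partial U_\pm$ proportional to $\rho$ is $O(\sqrt\ve)$. By (\ref{force2}), the bound (\ref{mom}) holds with $K_1=C\ve^{-1/3}$ and $K_2=C$. Thus $\av{\phi_x^{18}}_\pm\leq C\ve^{-6}$. Since
\[
|\xi-w|\leq C\ve\phi^4\,\mathbf 1_{|\phi|\geq R}\leq C\ve^8\phi^{18},
\]
we get $\av{|\xi-w|}_\pm\leq C\ve^2$. By (\ref{var}) and (\ref{gap2}),
\[
2E[U_\pm]-E-\bar E\geq(c_4-C\ve-C\eta)\,\ve N .
\]
For small $\eta$ and $\ve_0$, the criterion (\ref{crit}) gives (\ref{R2}).

\subsection{Third result}

We construct a bounded observable $X$ of finite range such that
\begin{equation}\label{sep}
h-X\geq c_1N,\qquad\nu_0\bar h+X\geq c_1N
\end{equation}
for some constants $c_1>0$ and $\nu_0\geq1$, and then apply (\ref{comb}). We write $\av{\,\cdot\,}_0$ for the free vacuum, and $\epsilon_k=(\lambda_k^2+\bar M^2)^{1/2}$.

\subsubsection{The free vacuum has high energy}

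The variance $\sigma^2=\av{A_b^2}_0=(3N)^{-1}\sum_{k\neq0}\omega_k^{-1}$ lies between two positive constants. Since $D_{x,x+e_j}=\alpha_j/2i-r\alpha_4/2$, the Dirac sea gives
\[
\av{t_b}_0=-\kappa,\qquad\kappa=\frac1N\sum_k\frac{\sin^2k_j-r^2w_k\cos k_j}{\epsilon_k}.
\]
Pair $k_j$ with $\pi-k_j$, which is possible because $n$ is even. At fixed sines, $w_k/\epsilon_k$ increases with $w_k$. So the term in $r^2$ contributes a non-negative amount, and $\kappa\geq c$.

Dilate the photon vacuum so that the covariance of $A$ is multiplied by $a$. The energy of the resulting state depends on $a$ through
\[
\tfrac12(a+a^{-1})\av{H_\gamma}_0-6\kappa N\exp(-ae^2\sigma^2/2).
\]
At $a=1-u$ with $0<u\leq\frac12$, the first term increases by at most $Cu^2N$, and the second decreases by at least $cuN$. Thus, for some $c_1>0$,
\begin{equation}\label{trial}
E\leq\av H_0-4c_1N .
\end{equation}

\subsubsection{The separating observable}

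For a positive integer $J$, the function
\[
p_J(\omega^2)=\omega^{-2}\big[1-(1-\omega^2/12)^J\big]^2
\]
is a polynomial in $\omega^2$ with $p_J(0)=0$. For $0<\omega^2\leq12$ it satisfies $0\leq\omega^{-2}-p_J\leq CJ^{-1/4}\omega^{-5/2}$.

Let $X_0$ be $H-\bar H$ with the Coulomb kernel $(\nabla^*\nabla)^{-1}$ replaced by $p_J(\nabla^*\nabla)$. It is a sum of bounded terms of finite range, and $X_0\leq H-\bar H$. The normalized Fourier components of $q$ obey $\av{\hat q_k^\dagger\hat q_k}_0\leq2$ for $k\neq0$. Hence
\begin{equation}\label{tail}
\av{X_0}_0\geq\av H_0-\bar E-CJ^{-1/4}N .
\end{equation}
Fix $J$ so that the last term is at most $c_1N/2$. Put $X=X_0-(E-\bar E)-2c_1N$. Then $h-X\geq\bar h+2c_1N$, which gives the first inequality in (\ref{sep}).

For the second, let $1/n\leq s\leq1$, and let $\chi$ be a unit vector with $\av{\bar h}_\chi\leq s^4N$. We claim that
\begin{equation}\label{near}
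\av{X_0}_\chi\geq\av{X_0}_0-CsN .
\end{equation}

At most $Cs^3N$ fermion modes have $\epsilon_k<s$. So the expected number of free particles and holes in $\chi$ is at most $Cs^3N$. Normal-order the fermionic factor of each term of $X_0$. Every non-constant monomial ends with the annihilation part of a field at some site, or begins with a creation part. By the Cauchy--Schwarz inequality, replacing all fermionic factors by their vacuum expectations changes $\av{X_0}_\chi$ by at most $Cs^{3/2}N$. After this replacement, the only non-constant term is $-2\kappa\sum_b\cos(eA_b)$.

Split $A_b=A_b^<+A_b^>$ into the modes with $\omega_k<s$ and $\omega_k\geq s$. The vacuum variance $\sigma_>^2$ of $A_b^>$ satisfies $\sigma_>^2\geq c$ and $0\leq\sigma^2-\sigma_>^2\leq Cs^2$. The operator $A_b^>$ is the coordinate of a single oscillator. Let $n_b$ be its number operator and $Q_b$ the projection on $n_b=0$. The operator
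\[
Z_b=e^{ieA_b^<}\big(e^{ieA_b^>}-e^{-e^2\sigma_>^2/2}\big)
\]
has norm at most $2$ and satisfies $Q_bZ_bQ_b=0$. So $|\av{Z_b}_\chi|\leq4\av{n_b}_\chi^{1/2}$. Also
\[
\sum_bn_b=\frac1{\sigma_>^2}\sum_{\text{modes},\ \omega\geq s}\frac{a^\dagger a}{2\omega}\leq\frac{C\bar h}{s^2}.
\]
It follows that $\sum_b\av{\cos eA_b}_\chi\leq3Ne^{-e^2\sigma^2/2}+CsN$. Since $\kappa>0$, this proves (\ref{near}).

Fix $s$ so that the error in (\ref{near}) is at most $c_1N/2$, and let $n\geq n_0=1/s$. By (\ref{trial}), (\ref{tail}) and (\ref{near}), $\av X_\chi\geq c_1N$ whenever $\av{\bar h}_\chi\leq s^4N$. For the other unit vectors we use $X\geq-CN$, which holds because $E\leq\av H_0\leq\bar E+CN$. The second inequality in (\ref{sep}) follows for large $\nu_0$.

\subsubsection{Conjugation by the weight}

At fixed $A$, the operator $X$ is a sum of even, bounded fermionic terms of finite range. Let $B$ be an even operator supported on at most two sites. Counting the terms which meet the support at each step bounds the $j$-fold commutator of $X$ with $B$ by $C^jj!\,\|B\|$ (compare \cite[Theorem 6.2.4]{BR}). Hence, for $|t|$ below a constant,
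\begin{equation}\label{loc}
\|e^{tX}Be^{-tX}-B\|\leq C|t|\,\|B\| .
\end{equation}
Conjugation by $e^{tX}$ therefore changes the hopping and mass terms of $H$ by at most $C|t|N$ in norm. It leaves the magnetic term unchanged.

For the electric terms, regard $X$ as a function of all link variables. Then $[X,\Pi]=iP_\perp\,\partial X/\partial A$, and each $\partial X/\partial A_b$ is bounded and supported on the link $b$. Similarly $[X,q]=\nabla^*\mathsf j$, with $\mathsf j_b=(e^{ieA_b}-1)t_b-\text{h.c.}$ Thus $[X,\Xi]=P_\parallel\,\mathsf j$, where $P_\parallel=\nabla(\nabla^*\nabla)^{-1}\nabla^*$ is an orthogonal projection. Integrating in $t$ and using (\ref{loc}),
\[
e^{tX}\Pi e^{-tX}=\Pi+P_\perp Y(t),\qquad e^{tX}\Xi e^{-tX}=\Xi+P_\parallel Y'(t),
\]
with $\|Y_b(t)\|,\|Y_b'(t)\|\leq C|t|$. Since $P_\perp$ is a contraction on the link index,
\begin{align*}
\re\sum_b\av{\Pi_be^{tX}\chi,\Pi_be^{-tX}\chi}
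&=\re\big\langle(\Pi+P_\perp Y(-t))\chi,(\Pi+P_\perp Y(t))\chi\big\rangle\\
&\geq\|\Pi\chi\|^2-C|t|\big(\|\Pi\chi\|^2+N\|\chi\|^2\big).
\end{align*}
The same holds for $\Xi$. Moreover $\|\Pi\chi\|^2+e^2\|\Xi\chi\|^2\leq2\fq(\chi,\chi)+CN\|\chi\|^2$, because $E\leq CN$ and the other terms of $H$ are at least $-CN$. So, for small $|t|$,
\[
\re\fq(e^{tX}\chi,e^{-tX}\chi)\geq\tfrac12\fq(\chi,\chi)-C|t|N\|\chi\|^2 .
\]
The same inequality holds for $\bar\fq$, where the Coulomb term is absent.

The operators $e^{tX}$ preserve the form domains, since $X$ is a bounded function of $A$ with bounded derivative. By (\ref{sep}), the hypothesis (\ref{hyp}) holds for $(h,X)$ and $(\bar h,-X)$ with $\nu=2\nu_0$, $\gamma=c_1N/2$ and a small constant $\tau\leq1/\nu$. Then (\ref{comb}) gives (\ref{R3}).

\end{document}
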